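# Unitary periods and the Jacquet–Langlands correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a central simple algebra over a number field, equipped with an involution of the second kind, and let $\pi$ be a cuspidal automorphic representation of $A^\times$ whose Jacquet–Langlands transfer is cuspidal. We determine the unitary groups of $A$ that distinguish $\pi$, and we factor the corresponding periods into local functionals, with the exact constant. This extends theorems of Jacquet and of Feigon–Lapid–Offen from matrix algebras to all $A$, and gives an analog in every degree of the theorem of Jacquet–Lai. No local hypothesis is made on $A$ or on $\pi$. The proof compares the elliptic terms of two relative trace formulas.

## 1. Introduction

Let $E/F$ be a quadratic extension of number fields, with Galois involution $c$ and quadratic character $\eta$. Let $A$ be a central simple $E$-algebra of degree $n\geqslant2$ with an involution $*$ inducing $c$ on $E$. We regard $G=A^\times$ as an algebraic group over $F$. It acts on
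$$X=\{x\in G\mid x^*=x\}$$
by $x\cdot g=g^*xg$, and the stabilizer $H_x$ of $x\in X(F)$ is a unitary group. For a cusp form $\phi$ on $G(\mathbb A)$ we set
$$P_x(\phi)=\int_{H_x(F)\backslash H_x(\mathbb A)}\phi(h)\,dh,$$
where $dh$ is the Tamagawa measure. We write $G'$ and $X'$ for the same objects attached to $A'=M_n(E)$ with the conjugate transpose. Given a unitary cuspidal representation $\pi$ of $G(\mathbb A)$, we study two problems.

1. *Distinction*: find the $x$ for which $P_x$ is nonzero on $\pi$.
2. *Factorization*: write $P_x$ as a product of local functionals. This is not a formal matter, because local multiplicity one fails for unitary groups.

For $A=A'$ both problems are solved. After the case $n=2$ [HLR], Jacquet showed that unitary periods characterize the image of quadratic base change [J2, J3], and he factored them for $n=3$ [J1]. Feigon, Lapid and Offen [FLO] obtained the complete answer.

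For quaternion algebras the first problem goes back to Jacquet and Lai [JL]. They take $A=D\otimes_FE$, where every ramified place of $D$ splits in $E$, and they integrate over $D^\times$, which generates a unitary similitude group together with the center. Flicker and Hakim [FH] extended this work. In higher degree, Matringe, Offen and Yang [MOY] have found distinction criteria for Galois, linear and twisted linear periods on inner forms of $\mathrm{GL}_n$, assuming that the Jacquet–Langlands transfer is cuspidal. Their argument uses local multiplicity one, and they do not treat unitary periods. We know of no earlier answer to either problem for a nonsplit $A$ of degree at least $3$.

We solve both problems under the same assumption as in [MOY]. **Throughout the paper, the Jacquet–Langlands transfer $\Pi$ of $\pi$ to $G'(\mathbb A)=\mathrm{GL}_n(\mathbb A_E)$ is cuspidal.**

### 1.1. Distinction

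Let $\Sigma$ be the finite set of places of $F$ at which $A$ is ramified. They all split in $E$. For $v\notin\Sigma$ we identify $(G_v,X_v)$ with $(G'_v,X'_v)$ (§2.1), so that $\pi_v=\Pi_v$. If $\Pi$ is the base change $\mathrm{BC}(\sigma)$ of a cuspidal representation of $\mathrm{GL}_n(\mathbb A)$, then [FLO] attaches to $\sigma_v$ an $H_x$-invariant functional $\alpha_{v,x}$ on $\Pi_v$ for each $x\in X'_v$.

**Theorem 1.** *Let $x\in X(F)$. Then $P_x$ is nonzero on $\pi$ if and only if $\Pi=\mathrm{BC}(\sigma)$ for some $\sigma$ and $\alpha_{v,x}\neq0$ at every place $v$ that is nonsplit in $E$. Moreover:*

*(i) $\pi$ is distinguished by some unitary group of $A$ if and only if $\Pi\simeq\Pi^c$.*

*(ii) Suppose that $\Pi=\mathrm{BC}(\sigma)$ and that $H_x$ is quasi-split at the nonsplit real places. Then $P_x\neq0$ on $\pi$ if and only if $\sigma_v\not\simeq\sigma_v\otimes\eta_v$ at each nonsplit finite place where $H_x$ is not quasi-split.*

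In particular, the ramified places of $A$ impose no condition.

### 1.2. Factorization

Assume that $\Pi=\mathrm{BC}(\sigma)$. For $v\in\Sigma$, each of $\pi_v$ and $\Pi_v$ is realized on Hilbert–Schmidt operators, and the trace provides canonical invariant functionals (§2.2). We call them $\alpha_{v,x}$ on both sides. We scale the functionals outside $\Sigma$ so that the formula of [FLO] for $\Pi$ reads $P_x=\bigotimes_v\alpha_{v,x}$ for $x\in X'(F)$. The global constant of that formula, which involves $L(1,\sigma\times\sigma^\vee\otimes\eta)$, is thereby absorbed in the factors outside $\Sigma$.

**Theorem 2.** *There is an isomorphism $\pi\simeq\bigotimes_v\pi_v$, unitary for the Petersson inner product, under which*
$$P_x=\bigotimes_v\alpha_{v,x}\qquad\text{for every }x\in X(F).$$

So the periods of $\pi$ and $\Pi$ are given by the same Euler product, with the same constant. When $x$ is equivalent outside $\Sigma$ to some $x'\in X'(F)$, this is an equality between periods on $G$ and on $G'$.

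Such an $x'$ need not exist. For $n$ even, $A$ determines a sign $\epsilon$, and if $\epsilon=-1$ the local Hermitian forms defined by $x$ never come from a global one. For instance, $\epsilon=(-1)^{|\Sigma|}$ when $n=2$. In this case Theorem 2 realizes as periods on $G$ the Euler products attached to incoherent collections of Hermitian forms.

### 1.3. Tools: deep test functions and a twist of Hermitian pairs

We compare the relative trace formulas for $(X\times X)/G$ and $(X'\times X')/G'$. Two difficulties arise.

The first is to remove the non-elliptic terms without any assumption on $\pi$. We isolate $\pi$ by the multipliers of Beuzart-Plessis, Liu, Zhang and Zhu [BLZZ]. At one unramified split place we then use the $k$-th power of a regular Iwahori–Hecke operator, an idea that goes back to the regular functions of Flicker and Kazhdan [FK, Fl]. Since multipliers destroy compact support, the non-elliptic terms do not vanish. We show that they decay faster than any exponential in $k$. This suffices, because the spectral side is a finite sum of exponentials in $k$.

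The second difficulty is that, for $\epsilon=-1$, the rational orbits on the two sides do not correspond. We correct this at a single nonsplit place by the equivariant automorphism
$$\tau(a,b)=(b,\,ba^{-1}b)$$
of $X\times X$. We need no prior knowledge of its effect on local relative characters: moving the auxiliary place, and using both $\tau$ and $\tau^{-1}$, determines the periods.

### 1.4. General notation

- $\mathbb A$ is the adele ring of $F$, $N=N_{E/F}$, and $\mathrm{Nrd}$ is the reduced norm. We write $Y_v=Y(F_v)$ and $[H]=H(F)\backslash H(\mathbb A)$. A set of places written as a superscript is omitted from a product.
- $Z$ is the common center of $G$ and $G'$, and $\omega$ is the common central character of $\pi$ and $\Pi$.
- Representations are realized on smooth vectors. At Archimedean places, functionals are continuous and tensor products are completed. Orthonormal bases are adapted to the types of a maximal compact subgroup.
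- $\mathcal S(G(\mathbb A))=\mathcal S(G_\infty)\otimes C_c^\infty(G(\mathbb A_f))$, where $\mathcal S(G_\infty)$ is the space of smooth functions that decay rapidly together with all their derivatives.

## 2. Hermitian elements and invariant functionals

This section fixes identifications and measures and states the results that we quote on $\pi$ and $\Pi$. General statements about $A$ also apply to $A'$.

### 2.1. Local identifications and measures

The group $G_v$ has one orbit on $X_v$ if $v$ is split. If $v$ is finite and nonsplit it has two, separated by $\eta_v\circ\mathrm{Nrd}$. We use Landherr's theorem ([Sc, Ch. 10, §6]; see also [Ko, Prop. 2.6]):

**(2.1.1)** The map $X(F)/G(F)\to X(\mathbb A)/G(\mathbb A)$ is injective, and its image is defined by $\eta(\mathrm{Nrd}\,x)=1$.

For $v\notin\Sigma$ fix an isomorphism of $E_v$-algebras $\iota_v:A_v\to A'_v$, integral for almost all $v$. There is $s_v\in X'_v$, unimodular for almost all $v$, such that $\iota_v(a^*)=s_v^{-1}\iota_v(a)^*s_v$. We identify $G_v$ with $G'_v$ by $\iota_v$, and $X_v$ with $X'_v$ by $x\mapsto s_v\iota_v(x)$. These identifications respect the actions and the map $(a,b)\mapsto a^{-1}b$. On $X_v$ we have $\det x=\det s_v\cdot\mathrm{Nrd}\,x$. Set
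$$\epsilon=\prod_{v\notin\Sigma}\eta_v(\det s_v),\qquad \operatorname{sgn}(x)=\prod_{v\notin\Sigma}\eta_v(\det x_v)\quad\text{for }x\in X'(\mathbb A^\Sigma).$$
Then $\operatorname{sgn}$ equals $1$ on $X'(F)$ and $\epsilon$ on $X(F)$.

Fix a gauge form on $G'$ and another on one of its unitary groups. Inner twisting carries them to $G$ and to all local and global unitary groups of $A$ and $A'$. We use the associated local measures, multiplied by normalizing factors common to all inner forms. We choose the factors so that the integral points have volume $1$ almost everywhere and the global products are the Tamagawa measures. These measures are compatible with conjugation and with $\iota_v$. Petersson products are taken over $Z(\mathbb A)G(F)\backslash G(\mathbb A)$, with the quotient of the Tamagawa measures.

### 2.2. Families of functionals and split places

A *family* on a representation $\pi_v$ of $G_v$ is a collection of functionals $(\alpha_x)_{x\in X_v}$ such that $\alpha_{x\cdot g}=\alpha_x\circ\pi_v(g)$. Each $\alpha_x$ is then $H_x$-invariant.

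Let $v$ be split, choose $w\mid v$, and put $\mathsf B=A_w^\times$. The maps $g\mapsto(g_w,(g^*)_w^{-1})$ and $x\mapsto x_w$ give
$$G_v=\mathsf B\times\mathsf B,\qquad X_v=\mathsf B,\qquad x\cdot(g_1,g_2)=g_2^{-1}xg_1 .$$
By Schur's lemma, an irreducible unitary representation of $G_v$ has a nonzero $H_x$-invariant functional if and only if it is of the form $\rho\boxtimes\rho^\vee$, and the functional is then unique up to a scalar. We realize $\rho\boxtimes\rho^\vee$ on Hilbert–Schmidt operators on $\rho$, with the Hilbert–Schmidt norm and the action $T\mapsto\rho(g_1)T\rho(g_2)^{-1}$. Its *trace family* is
$$\alpha_x(T)=\operatorname{tr}(\rho(x)T).$$

### 2.3. The Jacquet–Langlands correspondence

We use the following results of Badulescu and Badulescu–Renard ([Ba]; [BR, Thm. 1.4 and Prop. 1.6]).

- We have $\pi_v\simeq\Pi_v$ for $v\notin\Sigma$. At every place of $E$, the characters of $\pi$ and $\Pi$ agree, up to a constant sign, on regular elements with the same reduced characteristic polynomial. The infinitesimal characters agree.
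- The representation $\pi$ occurs with multiplicity one, and it is the only discrete representation in its near equivalence class.
- It is not nearly equivalent to a constituent of a representation induced from a cuspidal representation of a proper Levi subgroup.

The last two statements also hold for $\Pi$. By [AC, Ch. 3, Thm. 4.2], $\Pi\simeq\Pi^c$ if and only if $\Pi=\mathrm{BC}(\sigma)$ for a cuspidal $\sigma$, and in that case $\sigma\not\simeq\sigma\otimes\eta$.

**Lemma 2.3.1.** *(i) If some $P_x$ is nonzero on $\pi$, then $\Pi\simeq\Pi^c$.*

*(ii) If $\Pi\simeq\Pi^c$ and $v$ is split, then $\pi_v\simeq\rho\boxtimes\rho^\vee$ and $\Pi_v\simeq\rho'\boxtimes\rho'^\vee$, where the characters of $\rho$ and $\rho'$ agree on corresponding elements up to a sign $\kappa_v$.*

*Proof.* Let $v$ split into $w$ and $\bar w$. The transpose inverse carries an irreducible representation of $\mathrm{GL}_n(F_v)$ to its contragredient. Hence $\Pi_v=\Pi_w\boxtimes\Pi_{\bar w}^\vee$ in the coordinates of §2.2.

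If $P_x\neq0$, it follows that $\Pi_w\simeq\Pi_{\bar w}$ for all split $v\notin\Sigma$. An unramified component at a nonsplit place is always $c$-invariant. Strong multiplicity one gives (i).

For (ii), write $\pi_v=\rho_1\boxtimes\rho_2$. Up to sign, the characters of $\rho_1$ and $\rho_2^\vee$ are the transfers of those of $\Pi_w$ and $\Pi_{\bar w}$. They are therefore proportional, so $\rho_2^\vee\simeq\rho_1$. ∎

### 2.4. The functionals of Feigon, Lapid and Offen

From now on we assume that $\Pi=\mathrm{BC}(\sigma)$. Fix a unitary isomorphism $\Pi\simeq\bigotimes_v\Pi_v$, the restricted product being taken with respect to spherical unit vectors $\phi_v^0$.

**Theorem 2.4.1** ([FLO, Thm. 10.2, Cor. 10.3 and §12]). *The local functionals attached to the $\sigma_v$ form nonzero families $(\alpha_{v,x})_{x\in X'_v}$ on the $\Pi_v$. After each family is multiplied by a suitable nonzero constant, the following hold.*

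*(i) For almost all $v$, $\alpha_{v,x}(\phi_v^0)=1$ for $x\in X'(\mathcal O_v)$. For every $x\in X'(F)$, $P_x=\bigotimes_v\alpha_{v,x}$ on $\Pi$.*

*(ii) Let $v$ be nonsplit. If $H_x$ is quasi-split, then $\alpha_{v,x}\neq0$. If $v$ is finite and $H_x$ is not quasi-split, then $\alpha_{v,x}=0$ if and only if $\sigma_v\simeq\sigma_v\otimes\eta_v$.*

For the formulation of (i) with Tamagawa measures, see also [BP, §6.3]. We choose the constants so that the families at $v\in\Sigma$ are the trace families.

We define families on the $\pi_v$ by keeping the same ones for $v\notin\Sigma$ and taking the trace families for $v\in\Sigma$. Fix a unitary isomorphism $\pi\simeq\bigotimes_v\pi_v$, and set $\alpha_x=\bigotimes_v\alpha_{v,x}$ for $x\in X(F)$.

Call a place $v$ *good* if it is finite, nonsplit, and $\alpha_{v,x}\neq0$ for all $x\in X_v$. Since $\sigma\not\simeq\sigma\otimes\eta$, strong multiplicity one and (ii) give:

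**(2.4.1)** There are infinitely many good places.

## 3. Orbits and orbital integrals

We classify the regular orbits of $G$ on $X\times X$, define the local distributions, and introduce the twist $\tau$.

### 3.1. Hermitian pairs

Let $F_1$ be $F$ or one of its completions. To a pair $p=(a,b)\in X(F_1)^2$ we attach $u=a^{-1}b$. Replacing $p$ by $p\cdot g$ replaces $u$ by $g^{-1}ug$. Since $u^*=aua^{-1}$, the reduced characteristic polynomial of $u$ has coefficients in $F_1$. We call it the *polynomial of $p$*, and we call $p$ *regular* if it is separable.

Let $Q\in F_1[t]$ be monic and separable of degree $n$, with $Q(0)\neq0$. Put $K=F_1[t]/(Q)$ and $L=K\otimes_FE$, and let $T_Q$ be the torus of elements of $L$ of norm one to $K$. Write $\mathscr O_Q(F_1)$ for the set of $G(F_1)$-orbits of pairs with polynomial $Q$.

**Lemma 3.1.1.** *The set $\mathscr O_Q(F_1)$ is nonempty if and only if $A\otimes_FF_1$ has an element with reduced characteristic polynomial $Q$. It is then a torsor under $K^\times/N_{L/K}L^\times$, where $r\in K^\times$ acts by $(a,b)\mapsto(a\,r(u),b\,r(u))$. The stabilizer of each such pair is canonically $T_Q$.*

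*Proof.* Let $u$ have polynomial $Q$. All such elements are conjugate, and $u^*$ is one of them. So $V=\{a\mid u^*a=au\}$ contains an invertible element. As $V$ is stable under $*$, it is obtained from its $*$-fixed part by extension of scalars to $E\otimes_FF_1$. By Zariski density, that part contains an invertible element $a_0$. The pair $(a_0,a_0u)$ has polynomial $Q$.

Identify $L$ with the centralizer of $u$. For $r\in L$ we have $r^*a_0=a_0r^c$. Hence $V=a_0L$, and its invertible Hermitian elements form $a_0K^\times$. An element $g\in L^\times$ acts on them by multiplication by $g^cg$. The remaining assertions follow. ∎

For $Q\in F[t]$ define $\mathscr O_Q(\mathbb A)$ in the same way. By Lang's theorem and Hensel's lemma, the integral pairs with polynomial $Q$ form one $G(\mathcal O_v)$-orbit for almost all $v$. So $\mathscr O_Q(\mathbb A)$ is the restricted product of the $\mathscr O_Q(F_v)$. At a split place, $\mathscr O_Q(F_v)$ has at most one element.

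**Lemma 3.1.2.** *Let $Q\in F[t]$ be irreducible over $E$. Then $\mathscr O_Q(F)$ maps bijectively onto the set of classes $(a,b)\in\mathscr O_Q(\mathbb A)$ with $\eta(\mathrm{Nrd}\,a)=1$.*

*Proof.* We may assume that $\mathscr O_Q(\mathbb A)\neq\emptyset$. Then the field $L$ splits $A$ at every place, hence globally, and so it embeds in $A$. Thus $\mathscr O_Q(F)\neq\emptyset$. Class field theory gives the exact sequence
$$1\to K^\times/N_{L/K}L^\times\to\mathbb A_K^\times/N_{L/K}\mathbb A_L^\times\xrightarrow{\ \eta\circ N_{K/F}\ }\{\pm1\}.$$
Since $\mathrm{Nrd}(a\,r(u))=\mathrm{Nrd}(a)N_{K/F}(r)$, the lemma follows from Lemma 3.1.1. ∎

The condition $\eta(\mathrm{Nrd}\,a)=1$ reads $\operatorname{sgn}(a)=\epsilon$ for $A$, and $\operatorname{sgn}(a)=1$ for $A'$.

### 3.2. Local distributions

Fix $x,y\in X_v$ and write $u(g)=(x\cdot g)^{-1}y$. Let $f$ be a Schwartz function on $G_v$ and $p$ a regular pair with polynomial $Q$. If $p$ lies in the orbit of $(x\cdot\gamma,y)$, set
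$$O_{x,y}(p,f)=\int_{T_Q\backslash(H_x\times H_y)}f(h^{-1}\gamma h')\,dh\,dh'.$$
If there is no such $\gamma$, set $O_{x,y}(p,f)=0$. Adelic orbital integrals are defined likewise. Two orbital integrals with the same polynomial are always compared using the same measure on $T_Q$.

A family on a unitary representation $\pi_v$ has a *relative character*
$$B_{x,y}(f)=\sum_\phi\alpha_x(\pi_v(f)\phi)\,\overline{\alpha_y(\phi)},$$
where $\phi$ runs over an orthonormal basis. For $\pi_v$ irreducible, it is nonzero if and only if $\alpha_x$ and $\alpha_y$ are. We need three properties of these distributions.

*Change of base point.* If $x=x'\cdot g_1$, $y=y'\cdot g_2$ and $f'(g)=f(g_1^{-1}gg_2)$, then
$$O_{x',y'}(p,f')=O_{x,y}(p,f),\qquad B_{x',y'}(f')=B_{x,y}(f).\tag{3.2.1}$$

*Split places.* Here $g\mapsto u(g)_w$ identifies $H_x\backslash G_v$ with $\mathsf B$. Let $f^\flat$ be the function on $\mathsf B$ obtained by integrating $f$ over $H_x$. The map $f\mapsto f^\flat$ sends $C_c^\infty(G_v)$ onto $C_c^\infty(\mathsf B)$, and $O_{x,y}((a,b),f)$ is the usual orbital integral of $f^\flat$ at $a^{-1}b$. For the trace family on $\rho\boxtimes\rho^\vee$, Parseval's identity gives
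$$B_{x,y}(f)=\operatorname{tr}\int_{G_v}f(g)\,\rho\big(y^{-1}(x\cdot g)\big)\,dg=m_v\operatorname{tr}\rho^\vee(f^\flat).\tag{3.2.2}$$
The constant $m_v$ is the ratio of the measure on $G_v$ to the product measure on $\mathsf B\times\mathsf B$, where $\mathsf B\simeq H_y$. By §2.1 it is the same for $A$ and $A'$.

*Finite places.* For $\mathsf f\in C_c^\infty(G_v\times G_v)$ set
$$f(g)=\int_{G_v}\mathsf f(gg_2,g_2)\,dg_2,\qquad \Phi(x\cdot g_1,y\cdot g_2)=\int_{H_x\times H_y}\mathsf f(hg_1,h'g_2)\,dh\,dh'.$$
We then say that $f$ *lifts* $\Phi$. Every $f\in C_c^\infty(G_v)$ and every $\Phi\in C_c^\infty(xG_v\times yG_v)$ occurs in this way. The construction identifies the $H_x\times H_y$-invariant distributions on $G_v$ with the $G_v$-invariant distributions on $xG_v\times yG_v$. In particular,
$$O_{x,y}(p,f)=\int_{T_Q\backslash G_v}\Phi(p\cdot g)\,dg,\qquad B_{x,y}(f)=\Theta_v(\Phi),\tag{3.2.3}$$
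where $\Theta_v$ is an invariant distribution on $X_v\times X_v$. By (3.2.1), it does not depend on the base points. If $v$ is good, $\Theta_v$ is nonzero on every product of two $G_v$-orbits.

### 3.3. The twist

For $e\in\mathbb Z$ put
$$\tau^e(a,b)=(au^e,bu^e),\qquad u=a^{-1}b.$$
These are the powers of a $G$-equivariant automorphism $\tau$ of $X\times X$. They preserve $u$, and they multiply $\mathrm{Nrd}\,a$ and $\mathrm{Nrd}\,b$ by $(\mathrm{Nrd}\,u)^e$. For $z\in Z$ we have
$$\tau^e(N(z)a,b)=(N(z)au^e,bu^e)\cdot z^{-e}.\tag{3.3.1}$$

## 4. An asymptotic relative trace formula

In this section $x,y\in X(F)$ satisfy
$$\mathrm{Nrd}(x^{-1}y)\notin N(E^\times).\tag{4.0.1}$$
We show that, along suitable sequences of test functions, the contribution of $\pi$ to the relative trace formula agrees with the elliptic terms up to a negligible error. The section applies equally to $(A',\Pi)$.

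### 4.1. The statement

For $\gamma\in G(F)$ let $Q_\gamma$ be the polynomial of $(x\cdot\gamma,y)$. Call $\gamma$ *elliptic* if $Q_\gamma$ is irreducible over $F$. It is then irreducible over $E$. Otherwise $n$ would be even and $Q_\gamma=RR^c$, so that $\mathrm{Nrd}\,u(\gamma)=N(R(0))$, against (4.0.1).

For $f\in\mathcal S(G(\mathbb A))$ and $z\in Z(\mathbb A)$ write $f^z(g)=f(zg)$. The operator $R(f)$ on $L^2([G],\omega)$ has kernel
$$K_f(h,h')=\int_{[Z]}\omega(z)\sum_{\gamma\in G(F)}f^z(h^{-1}\gamma h')\,dz.$$
On $[H_x]\times[H_y]$ we write $K_f=K_f^{\rm ell}+K_f^{\rm red}$, according as $\gamma$ is elliptic or not. Set
$$J_\pi(f)=\sum_\phi P_x(\pi(f)\phi)\overline{P_y(\phi)},\qquad J_{\rm ell}(f)=\int_{[H_x]\times[H_y]}K_f^{\rm ell}(h,h')\,dh\,dh'.$$
The second expression converges absolutely, by the argument for (4.3.3) below. Unfolding it and using (2.1.1), we find
$$J_{\rm ell}(f)=\int_{[Z]}\omega(z)\sum_Q\operatorname{vol}([T_Q])\sum_{p\in\mathscr O_Q(F)}O_{x,y}(p,f^z)\,dz,\tag{4.1.1}$$
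where $Q$ runs over the monic polynomials of degree $n$ in $F[t]$ that are irreducible over $E$.

Let $v_1\notin\Sigma$ be a finite split place at which $\pi$ is unramified. Put
$$\nu=\big(n-1,\,n-2,\,\ldots,\,1,\,-\tfrac{n(n-1)}2\big).$$
The entries of $\nu$ are strictly decreasing and have sum zero, and no proper nonempty subset of them has sum zero. We call a sequence $(\varphi_k)_{k\geqslant1}$ in $C_c^\infty(G_{v_1})$ *deep* if the following hold, with $\|\cdot\|_{v_1}$ the norm of §4.2:

- the $\varphi_k$ are uniformly bounded and bi-invariant under a fixed compact open subgroup;
- on the support of $\varphi_k$ we have $\|g\|_{v_1}\leqslant e^{Ck}$, with $C$ independent of $k$;
- on the support of $\varphi_k$ the eigenvalues of $u(g)$ have valuations $k\nu_1,\ldots,k\nu_n$.

**Lemma 4.1.1.** *There is a deep sequence with $\limsup_k|B_{x,y}(\varphi_k)|^{1/k}>0$.*

*Proof.* Let $I$ be the standard Iwahori subgroup of $\mathsf B=\mathrm{GL}_n(F_{v_1})$, let $\varpi$ be a uniformizer, and put $t=\operatorname{diag}(\varpi^{\nu_1},\ldots,\varpi^{\nu_n})$. Set $\theta_k=\operatorname{vol}(I)^{-1}\mathbf 1_{It^kI}$ and
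$$\varphi_k(g_1,g_2)=\mathbf 1_I(g_1)\,\theta_k(x^{-1}g_2y).$$
The first two conditions are clear.

On the support of $\varphi_k$, the element $u(g)=g_1^{-1}x^{-1}g_2y$ is conjugate to $t^kb$ with $b\in I$. The principal minors of $b$ are units. So among the principal $i\times i$ minors of $t^kb$ exactly one has the least valuation, and $\operatorname{tr}\wedge^i(t^kb)$ has valuation $k(\nu_{n-i+1}+\cdots+\nu_n)$. The Newton polygon gives the third condition.

By (3.2.2), $B_{x,y}(\varphi_k)$ is a fixed nonzero multiple of $\operatorname{tr}\rho^\vee(\theta_k)$. In the Iwahori–Hecke algebra, $\theta_k=\theta_1^k$ and $\theta_1$ is invertible. As $\rho$ is unramified, this trace is a nonempty finite sum $\sum_j\lambda_j^k$ with all $\lambda_j\neq0$. Its generating series has a pole, which gives the last assertion. ∎

**Theorem 4.1.2.** *Let $f^{v_1}\in\mathcal S(G(\mathbb A^{v_1}))$, let $(\varphi_k)$ be deep, and put $f_k=f^{v_1}\otimes\varphi_k$. Suppose that every $R(f_k)$ maps $L^2([G],\omega)$ into $\pi$. Then for every $M>0$,*
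$$J_\pi(f_k)=J_{\rm ell}(f_k)+O_M(e^{-Mk}).$$

### 4.2. Two estimates on heights

Fix a faithful $F$-linear representation of $A$. For $g\in G_v$ let $\|g\|_v$ be the maximum of $1$ and the normalized absolute values of the entries of $g$ and $g^{-1}$. On $G(\mathbb A)$ put
$$\|g\|=\prod_v\|g\|_v,\qquad\|g\|_*=\inf_{\delta\in G(F)}\|\delta g\|.$$
Below, $C$ denotes positive constants that may change from line to line.

Let $\mathcal F$ be a fundamental domain for $Z(F)$ in $Z(\mathbb A)$ which is the product of $\mathbb R_{>0}$ and a relatively compact set. We consider elements
$$g=h^{-1}z\gamma h',\qquad h\in H_x(\mathbb A),\quad h'\in H_y(\mathbb A),\quad z\in\mathcal F,\quad\gamma\in G(F).$$
They satisfy
$$u(g)=N(z)^{-1}h'^{-1}u(\gamma)h',\qquad\|z\|\ll\|g\|^C,\tag{4.2.1}$$
the second relation because $|\mathrm{Nrd}\,g|=|z|^n$.

**Lemma 4.2.1.** *If $\gamma$ is elliptic, then $\|h\|_*\|h'\|_*\ll\|g\|^C$, uniformly in $\gamma$.*

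*Proof.* Write $A=M_m(D)$ with $D$ a division algebra. By reduction theory there is $\delta\in G(F)$ with $\delta h'=dg_0$, where $g_0$ lies in a fixed compact set and $d=\operatorname{diag}(d_1,\ldots,d_m)$ satisfies
$$d_i\in\mathbb R_{>0},\qquad\textstyle\prod_id_i=1,\qquad d_i/d_{i+1}\gg1.$$
Put $u=\delta u(\gamma)\delta^{-1}$. By (4.2.1), $\|d^{-1}ud\|\ll\|g\|^C$.

The polynomial of $u$ is irreducible over $E$, so $u$ is not block upper triangular. For each $i<m$ there are thus indices $r>i\geqslant s$ with $u_{rs}\neq0$. The corresponding entry of $d^{-1}ud$ is $(d_s/d_r)u_{rs}$. The product formula, applied to a nonzero $F$-coordinate of $u_{rs}$, gives $d_s/d_r\ll\|g\|^C$. Hence $d_i/d_{i+1}\ll\|g\|^C$ for all $i$, and $\|h'\|_*\ll\|g\|^C$.

Finally $h=z\gamma h'g^{-1}$ gives $\|h\|_*\ll\|z\|\,\|h'\|_*\|g\|$. ∎

**Lemma 4.2.2.** *There is $c_0>0$ such that, if $\gamma$ is not elliptic and $\varphi_k(g_{v_1})\neq0$, then $\|g^{v_1}\|\gg e^{c_0k}$.*

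*Proof.* Let $R\in F[t]$ be a monic factor of $Q_\gamma$ of degree $r$, with $0<r<n$, and put
$$\beta=R(0)^n/Q_\gamma(0)^r\in F^\times.$$
Up to sign, $\beta$ is a Laurent monomial of total degree zero in the roots of $Q_\gamma$. By (4.2.1), at each place $v$ it is the same monomial in the eigenvalues of $u(g_v)$, suitably ordered. Hence $|\beta|_v^{\pm1}\leqslant C_v\|g\|_v^C$, with $C_v=1$ for almost all $v$.

At $v_1$ the valuation of $\beta$ is $nk\sum_{i\in J}\nu_i$ for a subset $J$ of size $r$. This is a nonzero multiple of $k$. The product formula gives $q^k\ll\|g^{v_1}\|^C$, where $q$ is the cardinality of the residue field at $v_1$. ∎

### 4.3. Proof of Theorem 4.1.2

Put $W=\|h\|_*\|h'\|_*$. Fix $M_0$ so large that $\int_{\mathcal F}\sum_\gamma\|z\gamma\|^{-M_0}dz$ converges. Then
$$\int_{\mathcal F}\sum_{\gamma\in G(F)}\|h^{-1}z\gamma h'\|^{-M_0}\,dz\ll W^{M_0}.\tag{4.3.1}$$
Since $f^{v_1}$ is a Schwartz function and $(\varphi_k)$ is deep, for all $M_1,M_2\geqslant0$ we have
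$$|f_k(g)|\ll_{M_1,M_2}e^{CM_1k}\,\|g\|^{-M_1}\|g^{v_1}\|^{-M_2}.\tag{4.3.2}$$

Take $M_2=0$ and $M_1$ large. By Lemma 4.2.1 and (4.3.1), there is a constant $C_1$ such that
$$|K_{f_k}^{\rm ell}(h,h')|\ll e^{C_1k}W^{-M_0}.\tag{4.3.3}$$
This bound holds with absolute values inside the sum and the integral.

Next take $M_1=M_0$ and $M_2$ large. By Lemma 4.2.2 and (4.3.1), for every $M$,
$$|K_{f_k}^{\rm red}(h,h')|\ll_Me^{-Mk}W^{M_0}.\tag{4.3.4}$$

The operator $R(f_k)$ preserves the orthogonal complement of $\pi$, so by hypothesis it vanishes there. Therefore
$$K_{f_k}(h,h')=\sum_\phi(\pi(f_k)\phi)(h)\,\overline{\phi(h')}.$$
This is a smooth vector of the cuspidal representation $\pi\boxtimes\bar\pi$. It is rapidly decreasing, and its integral over $[H_x]\times[H_y]$ is $J_\pi(f_k)$. It depends linearly on $\pi_{v_1}(\varphi_k)$, which lies in a fixed finite-dimensional space and has norm $O(e^{Ck})$. After increasing $C_1$, the bound (4.3.3) thus holds for $K_{f_k}$. It then also holds for $K_{f_k}^{\rm red}=K_{f_k}-K_{f_k}^{\rm ell}$.

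Multiplying this bound by (4.3.4), we obtain
$$|K_{f_k}^{\rm red}(h,h')|^2\ll_Me^{(C_1-M)k}$$
uniformly in $h$ and $h'$. As $[H_x]\times[H_y]$ has finite volume and $M$ is arbitrary, the theorem follows. ∎

## 5. Comparison

Fix $x,y\in X(F)$ and a finite nonsplit place $v_0$ at which $x$ and $y$ lie in different orbits. Fix also an integer $e$ with $(-1)^e=\epsilon$. We compare the elliptic terms for $A$ and $A'$, check that multipliers preserve the comparison, and deduce an identity between $J_\pi$ and $J_\Pi$.

### 5.1. Matching

We have $\eta_{v_0}(\mathrm{Nrd}(x^{-1}y))=-1$, so (4.0.1) holds. View $(x,y)$ in $X'(\mathbb A^\Sigma)^2$ and apply $\tau^e$ at $v_0$. Both entries of the resulting pair have $\operatorname{sgn}=\epsilon(-1)^e=1$. By (2.1.1) they are $G'(\mathbb A^\Sigma)$-equivalent to elements $x',y'\in X'(F)$, which we use as base points for $A'$. They again lie in different orbits at $v_0$. For $v\notin\Sigma\cup\{v_0\}$ write $x=x'\cdot g_{1,v}$ and $y=y'\cdot g_{2,v}$, with $g_{i,v}\in G'(\mathcal O_v)$ for almost all $v$.

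Let $p\in X(\mathbb A)^2$ and $p'\in X'(\mathbb A)^2$ have the same polynomial $Q\in F[t]$, irreducible over $E$. We write $p\leftrightarrow p'$ if $p'_{v_0}$ is in the orbit of $\tau^e(p_{v_0})$, and $p'_v$ is in the orbit of $p_v$ for all other $v\notin\Sigma$. We say that $f\in\mathcal S(G(\mathbb A))$ and $f'\in\mathcal S(G'(\mathbb A))$ *match* if, for every such $p'$ and every $z\in Z(\mathbb A)$,
$$O_{x',y'}(p',f'^z)=\begin{cases}O_{x,y}(p,f^z)&\text{if }p\leftrightarrow p',\\0&\text{if there is no such }p.\end{cases}$$

**Proposition 5.1.1.** *If $f$ and $f'$ match, then $J_{\rm ell}(f)=J_{\rm ell}(f')$.*

*Proof.* We compare the terms of (4.1.1) indexed by $Q$. On both sides they vanish unless $\eta_{v_0}((-1)^nQ(0))=-1$, which we now assume. They also vanish if $Q$ does not occur in $A_v$ for some $v\in\Sigma$. Otherwise $\leftrightarrow$ is a bijection between the two sets of adelic orbits with polynomial $Q$, and it multiplies the sign of the first entry by $(-1)^e=\epsilon$. By Lemma 3.1.2 it restricts to a bijection between the rational orbits. ∎

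For $v\in\Sigma$, call two functions on $A_w^\times$ and $\mathrm{GL}_n(F_v)$ *associated* if their orbital integrals agree at corresponding regular elements, and those of the second function vanish at all other regular elements. A pair of factorizable functions $f\in C_c^\infty(G(\mathbb A))$ and $f'\in C_c^\infty(G'(\mathbb A))$ is *standard* if:

- $f'_v(g)=f_v(g_{1,v}^{-1}gg_{2,v})$ for $v\notin\Sigma\cup\{v_0\}$;
- $f_{v_0}$ lifts a function $\Phi$, and $f'_{v_0}$ lifts $\Phi\circ\tau^{-e}$;
- $f_v^\flat$ and $f_v'^\flat$ are associated for $v\in\Sigma$.

A standard pair matches. For $z=1$ this follows from §3.2. For general $z$, use also (3.3.1) and the identity $O_{x,y}((a,b),f^z)=O_{x,y}((N(z)a,b),f)$.

### 5.2. Multipliers

We recall the results of [BLZZ, Thms. 1.1 and 1.4, and §3]. There is an algebra $\mathcal M$ of holomorphic functions of the infinitesimal character, depending only on the inner class of $G_\infty$. Each $\mu\in\mathcal M$ defines an operator $\mu\star$ on $\mathcal S(G_\infty)$ such that
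$$\pi_1(\mu\star f)=\mu(\pi_1)\,\pi_1(f)$$
for every irreducible admissible $\pi_1$. This operator commutes with translations.

Fix a level and a large finite set of places $S$, and let $\mathcal H^S$ be the spherical Hecke algebra outside $S$. Given the properties listed in §2.3, the isolation theorem of [BLZZ] says:

**(5.2.1)** There is $\mu\in\mathcal M\otimes\mathcal H^S$ with $\mu(\pi)=1$ such that $R(\mu\star f)$ maps $L^2([G],\omega)$ into $\pi$, for every $f\in\mathcal S(G(\mathbb A))$ of the given level.

The same holds for $\Pi$, with the same algebra $\mathcal M\otimes\mathcal H^S$. Each element of this algebra takes the same value at $\pi$ and at $\Pi$. Taking the product of the two multipliers, we may therefore use one $\mu$ on both sides.

**Lemma 5.2.1.** *Let $(f,f')$ be standard. Suppose that $S$ contains $\Sigma\cup\{v_0\}$ and that all the data are unramified outside $S$. Then $\mu\star f$ and $\mu\star f'$ match for every $\mu\in\mathcal M\otimes\mathcal H^S$.*

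*Proof.* Factorizable elements of $\mathcal H^S$ preserve standard pairs, so we may assume that $\mu\in\mathcal M$. Write $G_\infty=G_1\times G_2$ and $G'_\infty=G'_1\times G_2$, where the first factors collect the places of $\Sigma$. After undoing the translations by the $g_{i,v}$, we have $f_\infty=f_1\otimes f_2$ and $f'_\infty=f'_1\otimes f_2$. It suffices to show that $(\mu\star f_\infty)(\cdot,g)^\flat$ and $(\mu\star f'_\infty)(\cdot,g)^\flat$ are associated for each $g\in G_2$.

We use Shelstad's spectral characterization of transfer [Sh]. Two Schwartz functions $\varphi,\varphi'$ are associated if and only if
$$\operatorname{tr}\rho'^\vee(\varphi')=\kappa(\rho')\operatorname{tr}\rho^\vee(\varphi)$$
for every irreducible tempered representation $\rho'$ of the split group. Here $\rho$ is the corresponding tempered representation of the inner form, $\kappa(\rho')$ is the sign in the character relation, and the right side is $0$ if there is no such $\rho$.

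Fix $\rho'$. Let $B'$ and $B$ be the relative characters of the trace families on $\pi'_1=\rho'\boxtimes\rho'^\vee$ and $\pi_1=\rho\boxtimes\rho^\vee$, with $B=0$ if $\rho$ does not exist. By (3.2.2), we must show that the Schwartz function
$$\Delta(g)=B'\big((\mu\star f'_\infty)(\cdot,g)\big)-\kappa(\rho')B\big((\mu\star f_\infty)(\cdot,g)\big)$$
on $G_2$ is zero.

Let $\psi$ be a matrix coefficient of an irreducible unitary representation $\pi_2$ of $G_2$. The values of $B$ and $B'$ depend only on the actions of their arguments on $\pi_1$ and $\pi'_1$, and these two representations have the same infinitesimal character. Hence
$$\int_{G_2}\Delta\,\psi=\mu(\pi'_1\boxtimes\pi_2)\,\big(B'(f'_1)-\kappa(\rho')B(f_1)\big)\int_{G_2}f_2\,\psi=0.$$
So $\pi_2(\Delta)=0$ for all $\pi_2$, and $\Delta=0$. ∎

### 5.3. The spectral identity

**Theorem 5.3.1.** *For every standard pair we have $J_\pi(f)=J_\Pi(f')$.*

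*Proof.* Choose $v_1$ as in §4.1. Keep the components outside $v_1$ fixed and let $f_{v_1}$ vary, with $f'_{v_1}$ its translate. By uniqueness of invariant functionals at the split place $v_1$, and by (3.2.1), there is a constant $b$ such that
$$J_\pi(f)-J_\Pi(f')=b\,B_{x,y}(f_{v_1})\qquad\text{for all }f_{v_1}.$$

Take for $f_{v_1}$ the functions $\varphi_k$ of Lemma 4.1.1. Their translates form a deep sequence for $(x',y')$. We obtain standard pairs $(f_k,f'_k)$ of a fixed level. Choose $S$ as in Lemma 5.2.1 with $v_1\in S$, and choose $\mu$ satisfying (5.2.1) on both sides. It does not affect the components at $v_1$, and it does not change $J_\pi$ or $J_\Pi$.

By Lemma 5.2.1 and Proposition 5.1.1, $J_{\rm ell}(\mu\star f_k)=J_{\rm ell}(\mu\star f'_k)$. Theorem 4.1.2, applied on both sides, now gives
$$b\,B_{x,y}(\varphi_k)=O_M(e^{-Mk})\qquad\text{for every }M.$$
By Lemma 4.1.1 this forces $b=0$. ∎

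## 6. Distinction and factorization

We deduce the two main theorems from Theorem 5.3.1. We first show that $P_x$ is proportional to $\alpha_x$, and then compute the constant.

### 6.1. First step: proportionality

The places of $\Sigma$ are split. So §2.2 gives
$$P_x=\Big(\bigotimes_{v\in\Sigma}\alpha_{v,x}\Big)\otimes P_x^\Sigma$$
for a functional $P_x^\Sigma$ on $\pi^\Sigma$.

Let $x,y,v_0,e$ be as in Section 5. For $v\in\Sigma$, choose $f_v$ such that $f_v^\flat$ has regular semisimple support and $B_{x,y}(f_v)\neq0$. This is possible by (3.2.2), because characters are nonzero on the regular set. A test function with regular support has an associated test function, so we may choose a corresponding $f'_v$. The Weyl integration formula and Lemma 2.3.1 give $B_{x',y'}(f'_v)=\kappa_vB_{x,y}(f_v)$.

By Theorem 2.4.1, $J_\Pi(f')=\prod_vB_{x',y'}(f'_v)$. Put $\kappa=\prod_{v\in\Sigma}\kappa_v=\pm1$ and cancel the factors at $\Sigma$ in Theorem 5.3.1. We get
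$$\sum_\phi P_x^\Sigma\big(\pi^\Sigma(f^\Sigma)\phi\big)\,\overline{P_y^\Sigma(\phi)}=\kappa\,\Theta_{v_0}(\Phi\circ\tau^{-e})\prod_{v\notin\Sigma\cup\{v_0\}}B_{x,y}(f_v)\tag{6.1.1}$$
for every factorizable $f^\Sigma\in C_c^\infty(G(\mathbb A^\Sigma))$ such that $f_{v_0}$ lifts $\Phi$.

Call $x\in X(F)$ *admissible* if $\alpha_x\neq0$.

**(6.1.2)** There is an admissible element in any prescribed orbit at a given good place.

Indeed, choose an adelic point in the prescribed orbit at which all the local functionals are nonzero. If necessary, change its orbit at a second good place so that $\eta\circ\mathrm{Nrd}$ becomes $1$. Then apply (2.1.1).

**Proposition 6.1.1.** *If $x$ is not admissible, then $P_x=0$. If $x$ is admissible, then $P_x=C_x\alpha_x$ with $C_x\neq0$.*

*Proof.* Fix a good place $v_0$. By (6.1.2), choose an admissible $y$ whose orbit at $v_0$ differs from that of $x$.

If $x$ is admissible, the right side of (6.1.1) is nonzero for some $f^\Sigma$. So $P_x\neq0$ for every admissible $x$. In particular $P_y\neq0$.

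Now let $x$ be arbitrary, and put $\alpha_x^0=\bigotimes_{v\notin\Sigma\cup\{v_0\}}\alpha_{v,x}$. Fix a pure tensor $\psi\in\pi^\Sigma$, finite under the maximal compact subgroup, with $P_y^\Sigma(\psi)\neq0$. For any pure tensor $\phi=\phi_{v_0}\otimes\phi^0$ of the same kind, we may choose each $f_v$ to act by $\xi\mapsto\langle\xi,\psi_v\rangle\phi_v$. The left side of (6.1.1) is then $P_x^\Sigma(\phi)\overline{P_y^\Sigma(\psi)}$. The right side is $\alpha_x^0(\phi^0)$ times a number independent of $\phi^0$. By continuity,
$$P_x^\Sigma=\ell\otimes\alpha_x^0$$
for some functional $\ell$ on $\pi_{v_0}$.

If $x$ is not admissible, then $\alpha_x^0=0$ because $v_0$ is good, and so $P_x=0$. If $x$ is admissible, apply the same argument at a second good place. It shows that $P_x^\Sigma$ has $\alpha_{v_0,x}$ as its factor at $v_0$. Hence $\ell$ is a multiple of $\alpha_{v_0,x}$. ∎

### 6.2. Second step: the constant

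Let $x,y$ be admissible and in different orbits at a good place $v_0$. By Proposition 6.1.1, the identity (6.1.1) becomes
$$C_x\overline{C_y}\;\Theta_{v_0}(\Phi)=\kappa\,\Theta_{v_0}(\Phi\circ\tau^{-e}),\qquad\Phi\in C_c^\infty(xG_{v_0}\times yG_{v_0}).\tag{6.2.1}$$
Thus $C_x\overline{C_y}$ depends only on the orbits of $x$ and $y$ at $v_0$.

Two admissible elements $x_1,x_2$ lie in the same orbit at almost every place. By (2.4.1) this happens at some good place $v_0$. Choosing an admissible $y$ in the other orbit at $v_0$, we get $C_{x_1}=C_{x_2}$. Let $C$ be the common value.

Fix a good place $v_0$. Let $U\subset X_{v_0}\times X_{v_0}$ be the open set of pairs whose entries lie in different orbits. It is stable under $\tau$. By (6.1.2) and (6.2.1),
$$|C|^2\,\Theta_{v_0}(\Phi)=\kappa\,\Theta_{v_0}(\Phi\circ\tau^{-e})$$
for every $\Phi\in C_c^\infty(U)$ and every integer $e$ with $(-1)^e=\epsilon$. Apply this first to $(\Phi,e)$ and then to $(\Phi\circ\tau^{-e},-e)$. We obtain
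$$|C|^4\,\Theta_{v_0}(\Phi)=\kappa^2\,\Theta_{v_0}(\Phi)=\Theta_{v_0}(\Phi).$$
Since $\Theta_{v_0}$ is nonzero on $U$, we conclude that $|C|=1$.

### 6.3. End of the proofs

We have shown that $P_x=C\alpha_x$ for all $x\in X(F)$, with $|C|=1$. Absorbing $C$ into the unitary isomorphism $\pi\simeq\bigotimes_v\pi_v$ gives Theorem 2.

If $\Pi$ is not a base change, all the $P_x$ vanish on $\pi$ by Lemma 2.3.1. If it is, Theorem 2 shows that $P_x\neq0$ if and only if every $\alpha_{v,x}$ is nonzero, and this is automatic at split places. This proves the first assertion of Theorem 1. Part (i) follows from (6.1.2), and part (ii) from Theorem 2.4.1(ii). ∎

**Final remark.** A nonsplit $A$ also has cuspidal representations whose transfer is residual, and our theorems do not cover them. The cuspidality of $\Pi$ is used for the factorization in Theorem 2.4.1, for the isolation (5.2.1), and for the decay of the kernel in §4.3.
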